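\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\BR}{B\mathbb{R}^{\delta}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hq}{/\!\!/}

\begin{document}

\title[Homotopy groups for Riemannian foliations]{The Homotopy Groups of the Classifying Space for Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine which homotopy groups of $FR\Gamma_q$, the classifying space for framed Riemannian foliations of codimension $q$, are non-zero, and we find their ranks. Hurder proved that this space is $(q-1)$-connected. We show that for every $q\ge 2$ and every $i\ge q$, the group $\pi_i(FR\Gamma_q)$ has the rank of the continuum. More precisely, the $(q-1)$-fold suspension of $K(\RR,1)$ is a retract of $FR\Gamma_q$. We go on to show that every finite wedge of $q$-spheres is also a retract, so that the homotopy groups contain torsion of every order. As an application, an open parallelizable manifold with rational homology in some degree $i\ge q$ carries a continuum of pairwise non-concordant Riemannian foliations of codimension $q$.
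\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we prove that in codimension $q\geq 2$ the classifying space for framed Riemannian foliations has an uncountable homotopy group in every degree from $q$ on.

A \emph{Riemannian foliation} is a foliation together with a transverse metric invariant under holonomy. Haefliger \cite{Ha} constructed a classifying space $BR\Gamma_q$ for such structures in codimension $q$. The homotopy fiber $FR\Gamma_q$ of the normal bundle map
$$BR\Gamma_q\to BO(q)$$
classifies those with framed normal bundle. Its homotopy groups are the coefficients of the obstruction theory for the existence and concordance of Riemannian foliations on open manifolds, so it is a basic problem to decide which of them vanish.

For $q=1$, the space $FR\Gamma_1$ is a $K(\RR,1)$; see Pasternack \cite{Pa}. In general, Hurder \cite{Hu1} proved that $FR\Gamma_q$ is $(q-1)$-connected, and the transverse volume shows that $\pi_q\neq0$. Further homotopy classes have been detected by the secondary classes of Lazarov--Pasternack \cite{LP} and Morita \cite{Mo1}, and by Hurder's dual homotopy invariants \cite{Hu1,Hu2}; a survey is given in \cite{Hu3}. These methods reach only those degrees in which the minimal model of the relevant truncated Weil algebra has generators. As far as we know, they had not decided even whether $\pi_4(FR\Gamma_3)$ vanishes.

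We settle the vanishing problem in all degrees and codimensions, and we compute the rank of each group. We do not determine the full homotopy type of $FR\Gamma_q$, and for the torsion we obtain only lower bounds.

\subsection{Level curves of curvature}
We first describe the new invariants in codimension two. The transverse Gaussian curvature of a Riemannian foliation is a function on the foliated manifold. A regular level set $N$ of this function is a union of leaves, and meets each transversal in a curve. If the foliation is transversely oriented, then arc length along these curves defines a closed $1$-form on $N$, and hence a map $N\to K(\RR,1)$. The Pontryagin--Thom construction turns this into a map from the whole manifold to $\Sigma K(\RR,1)$.

Here $\RR$ is a discrete group, so the target has homology $\Lambda^j_\QQ\RR$ in degree $j+1$ for every $j\ge1$. For $j\geq2$ the corresponding invariants are not periods of differential forms built from our $1$-form, whose square is zero. This use of exterior powers over $\QQ$ is the idea behind Morita's discontinuous invariants of the Godbillon--Vey class \cite{Mo2}.

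Two difficulties remain. A level set may be singular, and we deal with this by damping the arc length near the singularities. Also, the cycles on which the invariants are visibly non-zero are products of tori and spheres, and we need to make them spherical. For this we move the tori into hyperbolic geometry, where a dilation kills their homology. This last step is an instance of the ``center kills'' argument familiar from scissors congruence \cite{Du}.

\subsection{Organization and main results}
In Section \ref{sec:univ}, we recall the groupoid of germs of isometries, construct metrics with independent curvature invariants, and carry out the dilation argument. Section \ref{sec:slices} develops the Pontryagin--Thom construction on the classifying space.

In Section \ref{sec:retracts}, we prove the two main results. In both, $q\ge2$.

\begin{thm}\label{thm:A}
The space $\Sigma^{q-1}K(\RR,1)$ is a retract of $FR\Gamma_q$.
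\end{thm}

\begin{thm}\label{thm:B}
There is a map to $FR\Gamma_q$ from a wedge of continuum many $q$-spheres whose restriction to each finite subwedge has a left homotopy inverse.
\end{thm}

In Section \ref{sec:cons}, we derive the consequences.

\begin{cor}\label{cor:C}
Let $q\ge2$. For every $i\ge q$, the group $\pi_i(FR\Gamma_q)$ has $\Lambda^{i-q+1}_\QQ\RR$ as a direct summand, and its rank and cardinality are those of the continuum. Hence
$$\pi_i(FR\Gamma_q)=0\quad\Longleftrightarrow\quad i<q.$$
The same holds for the reduced integral homology groups.
\end{cor}

\begin{cor}\label{cor:D}
Let $q\ge2$. The homotopy groups of $FR\Gamma_q$ contain elements of every finite order, and $H_q(FR\Gamma_q;\ZZ/p)$ is uncountable for every prime $p$.
\end{cor}

\begin{cor}\label{cor:E}
Let $q\geq 2$, and let $M$ be an open parallelizable manifold with $H_i(M;\QQ)\ne0$ for some $i\ge q$. Then $M$ carries continuum many transversely oriented Riemannian foliations of codimension $q$ with trivial normal bundle, no two of which are concordant.
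\end{cor}

Finally, Appendix \ref{sec:app} records the standard topological facts that we use.

\subsection{Conventions}
Throughout, $q\ge2$ is fixed and metrics are smooth. The transverse metric is part of the data of a Riemannian foliation, and of a concordance. We write $\cc$ for the cardinality of the continuum, $\RR^\delta$ for the discrete additive group of real numbers, and $\BR$ for a CW complex of type $K(\RR^\delta,1)$.

The classifying space of a topological groupoid is the fat realization of its nerve. For an action of a discrete group $H$ on a space $E$, we write $E\hq H$ for the classifying space of the action groupoid. Retracts and inverses are understood in the weak homotopy category, that is, after CW approximation.

\section{The Universal Riemannian Manifold}\label{sec:univ}

\subsection{Basic definitions}

\begin{dfn}[\cite{Ha}]
Let $\Gamma_0$ be the \'etal\'e space of the sheaf of Riemannian metrics on $\RR^q$. It is an oriented, non-Hausdorff $q$-manifold with a tautological metric. Let $\Gamma$ be the groupoid of germs of orientation preserving local isometries of $\Gamma_0$, and let $\Fr\to\Gamma_0$ be the bundle of oriented orthonormal frames. Put
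$$B=B\Gamma,\qquad F=B(\Gamma\ltimes\Fr).$$
\end{dfn}

The space $B$ classifies transversely oriented Riemannian Haefliger structures. The map $F\to B$ is the frame bundle of the universal normal bundle, so $F$ is a model for $FR\Gamma_q$.

\begin{rmk}
Carchedi \cite{Ca} identifies the groupoid of germs of isometries of $\Gamma_0$ as a presentation of the moduli stack of Riemannian metrics. We use this point of view in the following form: a local construction on oriented Riemannian $q$-manifolds which is natural under isometries can be applied to $\Gamma_0$, and the result is $\Gamma$-invariant.
\end{rmk}

We rely on the following result.

\begin{thm}[Hurder \cite{Hu1}]\label{thm:hurder}
The space $F$ is $(q-1)$-connected.
\end{thm}

In particular $F$ is simply connected, so base points may be ignored for maps into it.

\subsection{Scalar invariants}

\begin{dfn}
For a metric $g$ and $k\ge1$, let
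$$S_k(g)=\Delta_g^{\,k-1}\operatorname{Scal}_g,$$
where $\Delta_g=\operatorname{div}\operatorname{grad}$. For $1\le r\le q$, let
$$\psi_r(g)=|dS_1(g)\wedge\dots\wedge dS_r(g)|_g^2 .$$
\end{dfn}

These are smooth $\Gamma$-invariant functions on $\Gamma_0$. The value of $S_k(g)$ at a point depends only on the $2k$-jet of $g$ there.

Let $g_E$ be the Euclidean metric and $\Delta$ its Laplacian. For a function $w$, the scalar curvature of $e^{2\epsilon w}g_E$ is
$$e^{-2\epsilon w}\left(-2(q-1)\epsilon\Delta w-(q-1)(q-2)\epsilon^2|dw|^2\right).$$
Therefore
\begin{equation}\label{eq:lin}
S_k(e^{2\epsilon w}g_E)=-2(q-1)\,\epsilon\,\Delta^kw+\epsilon^2R_k,
\end{equation}
where $R_k$ is smooth in the point, in $\epsilon$, and in any parameter on which $w$ depends smoothly.

\begin{lem}\label{lem:indep}
Let $y_1,\dots,y_r$ be $r$ of the standard coordinates on $\RR^q$, and put
$$w_r=\sum_{k=1}^r\frac{y_k^{2k+1}}{(2k+1)!}.$$
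For all sufficiently small $\epsilon\neq0$, the functions $S_1,\dots,S_r$ of the metric $e^{2\epsilon w_r}g_E$ depend only on $y_1,\dots,y_r$, and have linearly independent differentials at the origin.
\end{lem}

\begin{proof}
The metric is invariant under translations in the other coordinates, which gives the first claim. For $1\le k\le r$, the linear term of $\Delta^kw_r$ is $y_k$. The second claim now follows from (\ref{eq:lin}).
\end{proof}

\subsection{Translations and a dilation}
Write the coordinates on $\RR^q$ as $(t,y)\in\RR\times\RR^{q-1}$. Consider the diffeomorphisms
$$\tau_b(t,y)=(t+b,y),\qquad \gamma(t,y)=(2t,\;y_1-\log2,\;y_2,\dots,y_{q-1}),$$
for $b\in\RR$. Since $\gamma\tau_b\gamma^{-1}=\tau_{2b}$, they generate a group $L=\RR^\delta\rtimes\ZZ$.

By pushing forward germs of metrics, $L$ acts on $\Gamma_0$ by orientation preserving isometries. Applying the Gram--Schmidt process to the coordinate frame gives a continuous section $\Gamma_0\to\Fr$. This section is $L$-equivariant, because the differentials of elements of $L$ are diagonal with positive entries. We thus have a homomorphism $L\ltimes\Gamma_0\to\Gamma\ltimes\Fr$. Consequently, for a subgroup $H\le L$, every $H$-equivariant map $E\to\Gamma_0$ induces a map
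\begin{equation}\label{eq:borel}
E\hq H\to F.
\end{equation}

\begin{prop}\label{prop:null}
Let $h=e^{2y_1}dt^2+dy_1^2+\dots+dy_{q-1}^2$. Let $g$ be a metric on $\RR^q$ which is invariant under all $\tau_b$ and equals $h$ for large $|y|$. Then for every $y$, the map
$$\RR\hq\RR^\delta\to F$$
induced by $t\mapsto\operatorname{germ}_{(t,y)}g$ is null-homotopic.
\end{prop}

\begin{proof}
Moving $y$ along a path changes the map by a homotopy, so we may assume that $g=h$ near $\RR\times\{y\}$. The metric $h$ is $L$-invariant. Hence the map factors through $\RR^q\hq L$, which is a $K(L,1)$. It suffices to show that every map $K(L,1)\to F$ is null-homotopic.

For $j\ge1$, conjugation by $\gamma$ acts on $H_j(\RR^\delta)=\Lambda^j_\QQ\RR$ as multiplication by $2^j$, and $2^j-1$ is invertible on this group. By the Wang sequence, $K(L,1)$ has the integral homology of a circle, with $H_1$ generated by $\gamma$. Attach a $2$-cell along $\gamma$. The resulting complex is acyclic. Its fundamental group is the quotient of $\RR^\delta$ by the relations $b=2b$, which is trivial, so the complex is contractible. Since $F$ is simply connected, any map $K(L,1)\to F$ extends over it.
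\end{proof}

\section{Slices}\label{sec:slices}

\subsection{Collapse maps}
For an invariant subset $W\subset\Gamma_0$, let $B_W\subset B$ be the classifying space of the restriction of $\Gamma$ to $W$. It is open in $B$ if $W$ is open, and closed if $W$ is closed. A continuous invariant function on $W$ induces a continuous function on $B_W$, which we denote by the same letter.

\begin{dfn}
Let $A$ be a discrete abelian group. A \textbf{slice} of codimension $r$ with group $A$ consists of
\begin{itemize}
\item[i)] an invariant open set $U\subset\Gamma_0$,
\item[ii)] a continuous invariant map $I:U\to\RR^r$ whose zero set $Z$ is closed in $\Gamma_0$, and
\item[iii)] a $\Gamma$-equivariant principal $A$-bundle $P\to Z$.
\end{itemize}
\end{dfn}

The bundle $P$ induces a principal $A$-bundle on $B_Z$ (Appendix \ref{sec:app}). Suppose that $f:X\to B$ is a map from a CW complex, and put $X_Z=f^{-1}(B_Z)$, a closed subset of $X$. By Proposition \ref{prop:taut}, we can choose an open set $V$ with
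$$X_Z\subset V\subset f^{-1}(B_U)$$
and a map $v:V\to BA$ whose restriction to $X_Z$ classifies $f^*P$. Choose also a continuous function $\lambda:X\to[0,1]$ which equals $1$ on $X_Z$ and has support in $V$.

Regard $S^r$ as $\RR^r\cup\{\infty\}$, based at $\infty$. As $I\circ f$ and $\lambda$ have no common zero in $V$, their quotient is a continuous map $V\to S^r$. Define
\begin{equation}\label{eq:collapse}
\Theta(f):X\to BA_+\wedge S^r,\qquad x\mapsto v(x)\wedge\frac{I(f(x))}{\lambda(x)}\quad (x\in V),
\end{equation}
and send all other points to the base point. This map is continuous on $V$ and constant on the complement of the support of $\lambda$, hence continuous.

\begin{prop}\label{prop:collapse}
The homotopy class of $\Theta(f)$ is independent of the choices. There is a map
$$\Theta:B\to BA_+\wedge S^r$$
in the weak homotopy category such that $\Theta(f)\simeq\Theta\circ f$ for all $f$. Finitely many slices with disjoint open sets $U$ likewise define a map from $B$ to the wedge of their targets.
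\end{prop}

\begin{proof}
For fixed $(V,v)$, any two choices of $\lambda$ are joined by a linear homotopy. Given $(V,v)$ and $(V',v')$, Proposition \ref{prop:taut} provides a neighborhood $V''\subset V\cap V'$ of $X_Z$ on which $v$ and $v'$ are homotopic. Taking $\lambda$ with support in $V''$ proves the first claim.

Choices for $f$ pull back to choices for $f\circ k$, for any map $k:X'\to X$ of CW complexes. Hence $\Theta(f\circ k)\simeq\Theta(f)\circ k$. Applied to the two ends of $X\times[0,1]$, this shows that $\Theta(f)$ depends only on the homotopy class of $f$. Now define $\Theta$ by applying the construction to a CW approximation of $B$.

If several slices have disjoint sets $U$, then at each point at most one of the maps (\ref{eq:collapse}) is away from the base point. So they assemble to a map into the wedge, and the same argument applies.
\end{proof}

\subsection{Two examples}

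\begin{ex}[Level curves]\label{ex:curves}
Fix $c\in\RR^{q-1}$ and $\eta>0$. Let
$$U=\Gamma_0,\qquad I=(S_1,\dots,S_{q-1})-c,\qquad \psi=\psi_{q-1}.$$
The zero set $Z$ of $I$ is closed, and $Z\cap\{\psi>0\}$ is a smooth curve. Orient this curve by the unit tangent vector $\xi$ for which $(\xi,\nabla S_1,\dots,\nabla S_{q-1})$ is a positive basis, and let $d\ell$ be its arc length form.

Choose a smooth function $\chi:\RR\to[0,1]$ which is $0$ on $(-\infty,\eta]$ and $1$ on $[2\eta,\infty)$. Consider the sheaf on $Z$ of real functions which are primitives of $\chi(\psi)\,d\ell$ on $\{\psi>0\}$, and are locally constant on $\{\psi<\eta\}$. These two open sets cover $Z$, and the two conditions agree on their intersection. So the sheaf has local sections, and any two differ by a locally constant function. Its \'etal\'e space is therefore a principal $\RR^\delta$-bundle $P\to Z$. All of the data are $\Gamma$-invariant, so $P$ is equivariant.

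This is a slice of codimension $q-1$ with group $\RR^\delta$. Composing its collapse map with the quotient to the reduced smash product gives
$$\Theta_{c,\eta}:B\to\BR\wedge S^{q-1}=\Sigma^{q-1}\BR .$$
\end{ex}

\begin{ex}[An isolated germ]\label{ex:point}
Let $x\in\Gamma_0$ be a germ with $\psi_q(x)>0$, and put
$$I=(S_1,\dots,S_q)-(S_1,\dots,S_q)(x).$$
Choose an open neighborhood of $x$ on which $I$ is injective, and let $U$ be its saturation under $\Gamma$. Then $U$ is open, and the zero set of $I|_U$ is the orbit $O$ of $x$.

We claim that $O$ is closed in $\Gamma_0$. Let $z$ be a point of its closure. By continuity and invariance, $I(z)=0$ and $\psi_q(z)=\psi_q(x)>0$. Hence $I$ is injective on some neighborhood $N$ of $z$. This neighborhood meets $O$, and $I$ vanishes on $O$, so $z\in O$.

We thus obtain a slice of codimension $q$ with trivial group, and a map $B\to S^q$.
\end{ex}

\section{Two Families of Retracts}\label{sec:retracts}

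Both proofs use the following construction of spheres.

\begin{dfn}
Let $D\subset\RR^r$ be a closed ball centered at the origin. Its \textbf{double} is the $r$-sphere obtained from $D\times\{0,1\}$ by identifying the two copies of $\partial D$. Its \textbf{poles} are $p_\nu=(0,\nu)$ for $\nu=0,1$.
\end{dfn}

Note that an orientation of the double induces opposite orientations on the two copies of $D$.

\subsection{The suspension of $\BR$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We construct a map $\Sigma^{q-1}\BR\to F$ whose composite with $F\to B$ and a suitable $\Theta_{c,\eta}$ is a homotopy equivalence.

\emph{The metrics.} Use coordinates $(t,y)\in\RR\times\RR^{q-1}$. Let $w=w_{q-1}$, fix $\epsilon$ as in Lemma \ref{lem:indep}, and consider
$$g_0=e^{2\epsilon w(y)}\left(dt^2+|dy|^2\right).$$
Let $c$ be the value of $(S_1,\dots,S_{q-1})(g_0)$ at $y=0$. Choose $\eta>0$ with $\psi_{q-1}(g_0)>2\eta$ at $y=0$, and take the slice of Example \ref{ex:curves}. The map $I(g_0)$ depends only on $y$, and it is an embedding on a small closed ball $D$ centered at $0$. Using a partition of unity in $y$, modify $g_0$ outside a neighborhood of $\RR\times D$ so that it equals $h$ for large $|y|$. It then satisfies the hypotheses of Proposition \ref{prop:null}.

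Let $\beta:D\to[0,1]$ be smooth, supported in the interior of $D$, and equal to $1$ near $0$. For a rational number $a>0$, define on $\RR\times D$
$$g_1=e^{2\epsilon w(y)}\left((1+a\beta(y))^2dt^2+|dy|^2\right),$$
and extend it by $g_0$. On a neighborhood of $y=0$ which is independent of $a$, the map
\begin{equation}\label{eq:stretch}
(t,y)\mapsto((1+a)t,\,y)
\end{equation}
is an orientation preserving isometry from $g_1$ to $g_0$. So $I$ and $\psi$ are the same for the two metrics there. On the rest of $D$, the map $I(g_0)$ is bounded away from zero, and $I(g_1)$ converges uniformly to it as $a\to0$. Fix $a$ so small that the origin is the only zero of $I(g_1)$ in $D$.

\emph{The map to $F$.} Let $S^{q-1}$ be the double of $D$. Since $g_0=g_1$ near $\RR\times\partial D$, the formula
$$\RR\times S^{q-1}\to\Gamma_0,\qquad (t,(y,\nu))\mapsto\operatorname{germ}_{(t,y)}g_\nu$$
defines a continuous $\RR^\delta$-equivariant map. By (\ref{eq:borel}), and a weak equivalence $\BR\to\RR\hq\RR^\delta$ inducing the identity on fundamental groups, we obtain
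$$f:\BR\times S^{q-1}\to F.$$
The restriction of $f$ to $\BR$ is null-homotopic by Proposition \ref{prop:null}. Its restriction to $S^{q-1}$ is null-homotopic by Theorem \ref{thm:hurder}. Hence $f$ is homotopic to a composite
$$\BR\times S^{q-1}\stackrel{\pi}{\longrightarrow}\BR\wedge S^{q-1}\stackrel{\bar f}{\longrightarrow}F,$$
where $\pi$ is the quotient map.

\emph{The collapse.} We compute (\ref{eq:collapse}) for the composite of $f$ with $F\to B$. The preimage of $B_Z$ is $\BR\times\{p_0,p_1\}$. Since $w(0)=0$, on the line $y=0$ the form $\chi(\psi)\,d\ell$ of $g_\nu$ equals $\pm\mu_\nu\,dt$, where
$$\mu_0=1,\qquad\mu_1=1+a.$$
By (\ref{eq:stretch}), the sign is the same for both values of $\nu$. The translation $\tau_b$ changes a primitive of this form by the constant $\pm\mu_\nu b$. Thus over $\BR\times\{p_\nu\}$ the bundle $P$ is classified by the map $m_\nu:\BR\to\BR$ induced by multiplication by $\sigma\mu_\nu$, where $\sigma=\pm1$ does not depend on $\nu$.

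Take $V$ to be the product of $\BR$ with the two open hemispheres, take $v$ to be $m_\nu$ over the hemisphere of $p_\nu$, and let $\lambda$ depend only on $y$. Over the hemisphere of $p_\nu$, the collapse map is then
$$(z,(y,\nu))\mapsto m_\nu(z)\wedge\frac{I(g_\nu)(y)}{\lambda(y)}.$$
The second factor is a map $D/\partial D\to S^{q-1}$. Its degree is the local degree of $I(g_\nu)$ at $0$, which is $\pm1$ and is independent of $\nu$.

Let $j\ge1$ and $x\in H_j(\BR)=\Lambda^j_\QQ\RR$. Since $\sigma\mu_\nu$ is rational, $(m_\nu)_*x=(\sigma\mu_\nu)^jx$. The two hemispheres carry opposite orientations, so the collapse map sends $x\times[S^{q-1}]$ to
\begin{equation}\label{eq:value}
\pm\sigma^j\left((1+a)^j-1\right)\pi_*\left(x\times[S^{q-1}]\right).
\end{equation}
The classes $\pi_*(x\times[S^{q-1}])$ make up all of $H_{j+q-1}(\Sigma^{q-1}\BR)\cong\Lambda^j_\QQ\RR$. It follows that the composite
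$$\Sigma^{q-1}\BR\stackrel{\bar f}{\longrightarrow}F\longrightarrow B\stackrel{\Theta_{c,\eta}}{\longrightarrow}\Sigma^{q-1}\BR$$
acts on each reduced homology group, a rational vector space, by a non-zero rational scalar. As $q\ge2$, the space $\Sigma^{q-1}\BR$ is simply connected, so the composite is a homotopy equivalence.
\end{proof}

\begin{rmk}\label{rmk:secondary}
The secondary classes of degree greater than $q$ vanish on this retract. Indeed, they are represented by polynomials in the coframe and in the connection and curvature forms of the given frame. For the structure classified by $f$ the frame is invariant, so these forms are locally pulled back from a $q$-manifold. It remains to note that $\pi$ is injective on cohomology.
\end{rmk}

\subsection{Spheres}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Now use coordinates $y_1,\dots,y_q$ on $\RR^q$, and put
$$u=\frac{y_1^{2q+2}}{(2q+2)!},$$
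so that $\Delta^{q+1}u=1$. By (\ref{eq:lin}), the derivative at $s=0$ of
\begin{equation}\label{eq:param}
s\mapsto S_{q+1}\left(e^{2\epsilon(w_q+su)}g_E\right)(0)
\end{equation}
is $-2(q-1)\epsilon+O(\epsilon^2)$. Fix a small $\epsilon\ne0$ for which this is non-zero and Lemma \ref{lem:indep} holds with $r=q$. Choose a closed ball $D$ centered at $0$ on which $(S_1,\dots,S_q)$ is an embedding for the metric $e^{2\epsilon w_q}g_E$. Let $\beta$ be a smooth function supported in the interior of $D$ and equal to $1$ near $0$, and put
$$g_s=e^{2\epsilon(w_q+s\beta u)}g_E .$$
The $(2q+1)$-jet of $g_s$ at $0$ is independent of $s$, and embeddings of $D$ form a $C^1$-open set. Hence there is an open interval $J\ni0$ such that
\begin{itemize}
\item[i)] for $s\in J$, the map $(S_1,\dots,S_q)(g_s)$ is an embedding of $D$, whose value at $0$ is independent of $s$, and
\item[ii)] the function (\ref{eq:param}) is injective on $J$.
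\end{itemize}
Let $O_s$ be the $\Gamma$-orbit of the germ of $g_s$ at $0$. By i) and ii), for $s,s'\in J$ and $y\in D$,
\begin{equation}\label{eq:orbits}
\operatorname{germ}_yg_s\in O_{s'}\quad\Longleftrightarrow\quad y=0\text{ and }s=s'.
\end{equation}

Let $S^q$ be the double of $D$. For $s\in J\setminus\{0\}$, map it to $\Gamma_0$ by taking germs of $g_0$ on the hemisphere of $p_0$ and germs of $g_s$ on the hemisphere of $p_1$. By (\ref{eq:borel}) with the trivial group, this gives a map $f_s:S^q\to F$. After homotoping these maps to preserve base points, we obtain
$$\bigvee_{s\in J\setminus\{0\}}S^q\to F.$$

Let $T\subset J\setminus\{0\}$ be finite. For each $s\in T$, take the slice of Example \ref{ex:point} with zero set $O_s$. By ii), we may shrink the open sets of these slices until the invariant function $S_{q+1}$ maps them into disjoint intervals. They are then disjoint, and Proposition \ref{prop:collapse} gives a map $B\to\bigvee_TS^q$.

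Let $s,s'\in T$. By (\ref{eq:orbits}), the image of $f_s$ in $B$ misses $B_{O_{s'}}$ when $s'\neq s$. The preimage of $B_{O_s}$ is the single point $p_1$, at which $I\circ f_s$ is a local diffeomorphism. Hence the composite
$$\bigvee_TS^q\to F\to B\to\bigvee_TS^q$$
acts on $H_q$ by a diagonal matrix with entries $\pm1$. As $q\geq2$, it is a homotopy equivalence.
\end{proof}

\begin{rmk}
Both left inverses factor through $B$. So $\Sigma^{q-1}\BR$ and the finite wedges of $q$-spheres are also retracts of $B$.
\end{rmk}

\section{Consequences}\label{sec:cons}

\subsection{Homotopy groups}

\begin{lem}\label{lem:card}
The integral homology groups and the homotopy groups of $F$ have cardinality at most $\cc$.
\end{lem}

\begin{proof}
Each space in the nerve of $\Gamma\ltimes\Fr$ is a possibly non-Hausdorff manifold with $\cc$ points, so it is covered by at most $\cc$ Euclidean charts. Its homology is computed by the singular simplices lying in one of these charts, and there are at most $\cc$ of those. The skeletal spectral sequence then gives $|H_i(F)|\le\cc$. The abelian groups of cardinality at most $\cc$ form a Serre class which is closed under tensor products, torsion products and group homology. Since $F$ is simply connected, the bound for $\pi_i(F)$ follows from the Hurewicz theorem modulo this class.
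\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $i\ge q$. By Proposition \ref{prop:wedge}, the group $\Lambda^{i-q+1}_\QQ\RR$ is a direct summand of both $H_i$ and $\pi_i$ of $\Sigma^{q-1}\BR$. By Theorem \ref{thm:A}, the same is true for $F$. This group has rank $\cc$, and Lemma \ref{lem:card} gives the upper bound. The groups in degrees below $q$ vanish by Theorem \ref{thm:hurder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By Theorem \ref{thm:B}, $\pi_*(S^q\vee S^q)$ is a direct summand of $\pi_*(F)$. By Hilton's theorem \cite{Hi}, it has $\pi_*(S^N)$ as a summand for arbitrarily large $N$, and so it contains every stable homotopy group of spheres. These contain elements of every finite order, already in the image of the $J$-homomorphism \cite{Ad}.

Every homology class of a wedge comes from a finite subwedge. Hence the map of Theorem \ref{thm:B} is injective on homology with any coefficients, which gives the second claim.
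\end{proof}

\begin{rmk}
In particular, $\pi_q(F)$ is not divisible. Thus the volume homomorphism $\pi_q(FR\Gamma_q)\to\RR$, which is an isomorphism for $q=1$, is not one for any $q\ge2$.
\end{rmk}

\subsection{Foliations}

\begin{proof}[Proof of Corollary \ref{cor:E}]
Let $i$ be maximal with $H_i(M;\QQ)\ne0$, so that $i\geq q$. The cohomology of $M$ with coefficients in any rational vector space vanishes above degree $i$. By obstruction theory, there is therefore a map $M\to S^i_\QQ$ to the rational sphere which is non-zero on rational homology in degree $i$.

By Proposition \ref{prop:wedge}, $\Sigma^{q-1}\BR$ has $\cc$ wedge summands $S^i_\QQ$. Composing with their inclusions gives $\cc$ maps $M\to\Sigma^{q-1}\BR$, which are distinguished by their images in homology. Their composites with $\bar f$ and $F\to B$ are still pairwise non-homotopic, since $\Sigma^{q-1}\BR\to B$ has a left inverse. We thus have $\cc$ pairwise non-concordant Riemannian Haefliger structures on $M$, each with trivial normal bundle.

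By Haefliger's classification theorem \cite{Ha}, a Riemannian Haefliger structure on an open manifold whose normal bundle is a quotient of the tangent bundle is concordant to a Riemannian foliation. This applies here because $TM$ is trivial and $\dim M\ge q$.
\end{proof}

\begin{ex}
For every $i\ge q$, the manifold $S^i\times\RR$ carries $\cc$ pairwise non-concordant Riemannian foliations of codimension $q$. When $i>q$, all of their secondary classes vanish for the framing given by the construction, by Remark \ref{rmk:secondary}.
\end{ex}

\begin{ex}
The invariant $\Theta_{c,\eta}$ is also non-trivial on closed manifolds. Let $b_1,\dots,b_j\in\RR$ be linearly independent over $\QQ$, with $j\geq1$. Foliate $T^j\times T^{q-1}$ by the equations
$$dt:=b_1d\theta_1+\dots+b_jd\theta_j=0,\qquad dy=0.$$
Embed a neighborhood of the ball $D$ from the proof of Theorem \ref{thm:A} in $T^{q-1}$. Extend $g_0$ and $g_1$ from $\RR\times D$ to $t$-invariant metrics on $\RR\times T^{q-1}$ which agree outside $\RR\times D$. These are two transverse metrics for the same linear foliation.

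The two classifying maps agree off $T^j\times D$. So the images of the fundamental class in $H_{j+q-1}(B)$ differ by the image of $\pm(b_1\wedge\dots\wedge b_j)\times[S^{q-1}]$, which is non-zero by (\ref{eq:value}). The two Riemannian foliations are therefore not cobordant, even as Riemannian Haefliger structures on oriented manifolds.
\end{ex}

\appendix
\section{Some Topological Facts}\label{sec:app}

If $\mathcal G$ is a topological groupoid and $P\to\mathcal G_0$ is an equivariant principal bundle with discrete group $A$, then $B(\mathcal G\ltimes P)\to B\mathcal G$ is a principal $A$-bundle. Indeed, it is one on each space of the nerve, compatibly with the face maps, and local trivializations extend from one skeleton to the next along collars of the boundaries of the simplices.

\begin{prop}\label{prop:taut}
Let $Y$ be a closed subset of a CW complex $X$, and let $A$ be a discrete abelian group. Every principal $A$-bundle on $Y$ is classified by the restriction of a map $V\to BA$, for some open neighborhood $V$ of $Y$. Any two such maps are homotopic on a smaller neighborhood.
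\end{prop}

\begin{proof}
Principal $A$-bundles on any space are classified by its first sheaf cohomology group with coefficients in $A$. Since $X$ is paracompact, $H^1(Y;A)$ is the colimit of the groups $H^1(V;A)$ over the open neighborhoods of $Y$ \cite[II.4.11]{Go}. Open subsets of CW complexes are paracompact, so $H^1(V;A)=[V,BA]$.
\end{proof}

\begin{prop}\label{prop:wedge}
For $q\ge2$, the space $\Sigma^{q-1}\BR$ is homotopy equivalent to a wedge of rational spheres, with $\cc$ spheres in each dimension $i\ge q$. For such $i$, the Hurewicz map
$$\pi_i(\Sigma^{q-1}\BR)\to H_i(\Sigma^{q-1}\BR)\cong\Lambda^{i-q+1}_\QQ\RR$$
is a split surjection.
\end{prop}

\begin{proof}
The integral homology of a torsion-free abelian group is its exterior algebra. Hence $H_j(\BR)=\Lambda^j_\QQ\RR$ for $j\ge1$, a rational vector space of dimension $\cc$. So $\Sigma^{q-1}\BR$ is a simply connected suspension which is its own rationalization. Any such space is a wedge of rational spheres \cite[Theorem 24.5]{FHT}, and both claims follow.
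\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{Ca} D. Carchedi, \emph{\'Etale stacks as prolongations}, arXiv preprint, December 2012.

\bibitem{Du} J. L. Dupont, \emph{Scissors Congruences, Group Homology and Characteristic Classes}, Nankai Tracts in Mathematics 1, World Scientific, 2001.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Ha} A. Haefliger, \emph{Homotopy and integrability}, Manifolds--Amsterdam 1970, Lecture Notes in Mathematics 197, Springer, 1971, 133--163.

\bibitem{Hi} P. J. Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

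\bibitem{Hu1} S. Hurder, \emph{On the homotopy and cohomology of the classifying space of Riemannian foliations}, Proc. Amer. Math. Soc. \textbf{81} (1981), 485--489.

\bibitem{Hu2} S. Hurder, \emph{Dual homotopy invariants of $G$-foliations}, Topology \textbf{20} (1981), 365--387.

\bibitem{Hu3} S. Hurder, \emph{Characteristic classes for Riemannian foliations}, arXiv:0806.3589.

\bibitem{LP} C. Lazarov and J. Pasternack, \emph{Secondary characteristic classes for Riemannian foliations}, J. Differential Geom. \textbf{11} (1976), 365--385.

\bibitem{Mo1} S. Morita, \emph{On characteristic classes of Riemannian foliations}, Osaka J. Math. \textbf{16} (1979), 161--172.

\bibitem{Mo2} S. Morita, \emph{Discontinuous invariants of foliations}, Foliations (Tokyo, 1983), Adv. Stud. Pure Math. 5, North-Holland, 1985, 169--193.

\bibitem{Pa} J. Pasternack, \emph{Classifying spaces for Riemannian foliations}, Differential Geometry, Proc. Sympos. Pure Math. 27, Part 1, Amer. Math. Soc., 1975, 303--310.

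\end{thebibliography}

\end{document}
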